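\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\crit}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\bfPi}{\boldsymbol{\Pi}}

\title{A short proof that the Martin flower is measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon showed that an iterable rank-into-rank embedding gives rise to a
measurable dilator, the derivative of the Martin flower. We give a short proof
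of this theorem in $\mathsf{ZF}+\mathsf{DC}$. A single recursion along a
canonical well-order proves the $\omega_1$-completeness of the measures.
Universality, coherence and concentration on embeddings follow formally.
\end{abstract}

\maketitle

\section{Introduction}

Gale and Stewart \cite{GS} proved that closed games are determined and that,
under the axiom of choice, some games are not. For projective games the
question leads to large cardinals. Martin derived $\bfPi^1_1$-determinacy from
a measurable cardinal \cite{Ma70}, and later $\bfPi^1_2$-determinacy from an
iterable embedding $j\colon V_\lambda\to V_\lambda$ \cite{Ma80}. Martin and
Steel \cite{MS} then weakened the second hypothesis to a Woodin cardinal with a
measurable cardinal above it.

The proof of $\bfPi^1_1$-determinacy combines two facts: a $\Pi^1_1$ statement
says that a certain linear order is well-founded, and a measurable cardinal
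carries measures on the embeddings of finite linear orders into it. One level
up, well-orders are replaced by Girard's \emph{dilators} \cite{Gi}. The
counterpart of a measurable cardinal is Kechris's \emph{measurable dilator}
\cite{Ke}, whose existence implies $\bfPi^1_2$-determinacy by the same argument
(see \cite[\S4]{Je}). Lewis \cite{Le} used the stationary tower to obtain a
measurable dilator from a supercompact cardinal together with a Ramsey dilator
in a small generic extension. Jeon \cite{Je} found one inside Martin's proof.
He associated with $j$ a functor $\Omega$, the \emph{Martin flower}, and proved
the following theorem.

\begin{theorem}[Jeon; $\mathsf{ZF}+\mathsf{DC}$]\label{thm:main}
Let $j\colon V_\lambda\to V_\lambda$ be an iterable elementary embedding with
critical point $\kappa_0$. Then $\Omega$ is a measurable flower and
$\partial\Omega$ is a measurable dilator. In both cases the measures can be
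taken $\kappa_0$-complete.
\end{theorem}

Jeon represents a finite dilator by a tree, attaches partial elementary
embeddings to its nodes, and forms an iterated product of measures. The product
is defined from an enumeration of the tree and from an assignment of ordinals
to the nodes, and he shows that neither choice matters. He then proves
separately that the measures concentrate on embeddings, that they cohere, and
that they are $\omega_1$-complete. The last step uses the exchange of measure
quantifiers, a form of normality, and long chains in a Mitchell-like order.

Our proof avoids these steps by means of three observations.
\begin{enumerate}
\item The nodes have a canonical well-order, which restricts correctly to
subdilators. If every product is taken in this order, then countably many large
sets can be met one node at a time, and no quantifiers need to be exchanged.
\item Radin's measure sequences \cite{Ra} can replace the partial embeddings.
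Sequences of finite length suffice to define the measures. Infinite lengths
occur only in the completeness proof, where they are simply truncated.
\item Universality, coherence and concentration on embeddings all follow from
$\omega_1$-completeness, once it is stated for arbitrary large sets.
\end{enumerate}
We also replace the case analysis showing that the chosen ordinals form an
embedding by an argument with nested intervals.

The main large cardinal idea remains Martin's: the measure for a node is
obtained by applying an iterate of $j$ to the object chosen at its parent, and
ordinal ranks keep this process going. From Jeon we take the flower, the
inequalities in Definition~\ref{def:adm}, and the well-order, which is his
auxiliary `level-then-value' order. Our rank function adapts his proof of
universality. The forest of a dilator is a version of Girard's dendroids
\cite[\S6]{Gi} and of Jeon's dendrograms, and we construct it from scratch. The
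only results we quote are the basic facts on iterated embeddings and on
dilators recalled in Subsections~\ref{sub:I3} and~\ref{sub:dil}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Elementary embeddings}

In this section we fix the embedding and introduce the objects that will be
attached to nodes. We work in $\mathsf{ZF}+\mathsf{DC}$ throughout.

\subsection{Rank-into-rank embeddings}\label{sub:I3}

The facts in this subsection are standard and make no use of choice; see
\cite[\S3]{AD}. Fix a nontrivial elementary $j\colon V_\lambda\to V_\lambda$,
where $\lambda$ is the supremum of its critical sequence. For elementary
$k,l\colon V_\lambda\to V_\lambda$, put
$k\cdot l=\bigcup_{\xi<\lambda}k(l\res V_\xi)$. Applying $k$ to statements
about the sets $l\res V_\xi$ shows that $k\cdot l$ is elementary, with critical
point $k(\crit l)$, and that
\begin{gather*}
k\circ l=(k\cdot l)\circ k,\qquad
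k\cdot(l\cdot l')=(k\cdot l)\cdot(k\cdot l'),\\
x\in\ran l\iff k(x)\in\ran(k\cdot l).
\end{gather*}
Let $j_0=j$, $j_{n+1}=j_n\cdot j_n$ and $\kappa_n=\crit j_n$. The $\kappa_n$
are uncountable regular cardinals increasing to $\lambda$. Induction on $n$
gives
\begin{equation}\label{eq:fin}
j_i\cdot j_n=j_{n+1},\qquad j_i\circ j_n=j_{n+1}\circ j_i,\qquad
j_i(\kappa_n)=\kappa_{n+1}\qquad(i\le n).
\end{equation}

The iteration of $j$ consists of models $M_\alpha$, embeddings
$j_\alpha\colon M_\alpha\to M_\alpha$, and commuting elementary maps
$j_{\alpha,\gamma}\colon M_\alpha\to M_\gamma$. Here $M_0=V_\lambda$,
$M_{\alpha+1}=M_\alpha$, $j_{\alpha,\alpha+1}=j_\alpha$ and
$j_{\alpha+1}=j_\alpha\cdot j_\alpha$, and direct limits are taken at limit
stages. The maps $j_{\alpha,\gamma}$ are cofinal and satisfy
$j_{\alpha,\gamma}\cdot j_\alpha=j_\gamma$. By distributivity
$j_{\alpha,\gamma}\cdot j_{\alpha+n}=j_{\gamma+n}$, and so
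\begin{equation}\label{eq:inf}
j_{\alpha,\gamma}\circ j_{\alpha+n}=j_{\gamma+n}\circ j_{\alpha,\gamma}
\qquad(\alpha\le\gamma,\ n<\omega).
\end{equation}
We assume that $j$ is \emph{iterable}, that is, every $M_\alpha$ is
well-founded.

\subsection{Measure sequences}

The following is a variant of Radin's notion \cite{Ra}.

\begin{definition}
By recursion on $\beta<\lambda$, a \emph{measure sequence of length $\beta$} is
a pair $u=(\kappa(u),\langle u(\gamma):\gamma<\beta\rangle)$ such that
$\kappa(u)<\lambda$ is an uncountable regular cardinal and, for each
$\gamma<\beta$:
\begin{enumerate}
\item[(M1)] $u(\gamma)$ is a $\kappa(u)$-complete ultrafilter on the set of
measure sequences of length $\gamma$ that belong to $V_{\kappa(u)}$;
\item[(M2)] if $\xi<\kappa(u)$, then $\kappa(v)>\xi$ for $u(\gamma)$-almost all
$v$;
\item[(M3)] if $\alpha<\gamma$, then $u(\alpha)$ is the image of $u(\gamma)$
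under $v\mapsto v\res\alpha$.
\end{enumerate}
The truncation $v\res\alpha$ keeps $\kappa(v)$ and the first $\alpha$ measures
of $v$.
\end{definition}

This notion is absolute to $V_\lambda$. Hence if $u$ is a measure sequence of
length $\beta$, then $j_i(u)$ is one of length $j_i(\beta)$, and
$\kappa(j_i(u))=j_i(\kappa(u))$.

\begin{lemma}\label{lem:w}
There is a measure sequence $w$ of length $\kappa_1$ with $\kappa(w)=\kappa_1$.
\end{lemma}

\begin{proof}
For $\gamma<\kappa_1$, let $S_\gamma$ be the set of measure sequences of length
$\gamma$ in $V_{\kappa_1}$. Put $\kappa(w)=\kappa_1$ and, recursively,
\[
w(\gamma)=\{X\subseteq S_\gamma : w\res\gamma\in j_1(X)\}.
\]
Inductively, $w\res\gamma$ is a measure sequence of length $\gamma=j_1(\gamma)$
in $V_{\kappa_2}$, so it belongs to $j_1(S_\gamma)$. Since
$\crit j_1=\kappa_1$, we get (M1). Condition (M2) holds because
$\kappa(w\res\gamma)=\kappa_1>j_1(\xi)$ for $\xi<\kappa_1$, and (M3) holds
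because $(w\res\gamma)\res j_1(\alpha)=w\res\alpha$ for $\alpha<\gamma$.
\end{proof}

We fix this $w$ for the rest of the paper.

\section{Dilators}

In this section we recall the definitions and associate a forest with every
dilator.

\subsection{Dilators and flowers}\label{sub:dil}

The material of this subsection is due to Girard \cite{Gi}; see also
\cite[\S2]{Fr}. Let $\Nat$ be the category of natural numbers and strictly
increasing maps. For $i\le n$, let $\delta_i\colon n\to n+1$ be the map
omitting $i$. These maps generate $\Nat$, with defining relations
$\delta_i\circ\delta_k=\delta_{k+1}\circ\delta_i$ for $i\le k$. For a finite
subset $a$ of a linear order, $\en_a$ is its increasing enumeration. Positions
are always counted from $0$.

A \emph{semidilator} is a functor $D$ from $\Nat$ to linear orders and order
embeddings such that, for each $x\in D(n)$, there is a smallest $a\subseteq n$
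with $x\in\ran D(\en_a)$. This set is the \emph{support} $\supp x$. If it is
all of $n$, then $x$ is a \emph{term} of arity $n$. We call $D$ finite or
countable if its set of terms is.

Direct limits extend $D$ to all linear orders $X$, and $D$ is a \emph{dilator}
if $D(X)$ is well-ordered whenever $X$ is. For $x\in D(n)$ and $p\in[X]^n$, we
write $x\at p=D(\en_p)(x)\in D(X)$. Thus
\begin{equation}\label{eq:face}
x\at p=D(\delta_i)(x)\at q
\qquad\text{if $p$ is $q$ without its $i$th element.}
\end{equation}
Each element of $D(X)$ is uniquely of the form $t\at a$ with $t$ a term, and
its support is $a$. The comparison of $t\at a$ with $t'\at{a'}$ depends only on
$t$, $t'$ and the relative order of $a$ and $a'$.

An \emph{embedding} $D\to E$ is a natural transformation whose components are
order embeddings. It sends terms to terms, so it is an isomorphism onto a
subdilator, and we identify it with its restriction to terms. A map $e$ sending
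each $n$-ary term of $D$ into $E(n)$ is an embedding as soon as
$t\at a\mapsto e(t)\at a$ is strictly increasing on $D(\R)$. The set of
embeddings $D\to E$ is denoted by $E^D$.

A \emph{flower} is a dilator $F$ such that each
$F(\delta_n)\colon F(n)\to F(n+1)$ maps onto an initial segment. Equivalently,
$F(X)$ is an initial segment of $F(Y)$ whenever $X$ is an initial segment of
$Y$. Its \emph{derivative} is the dilator
$\partial F(X)=F(X+1)\setminus F(X)$, whose $n$-ary terms are the $(n+1)$-ary
terms of $F$. Sorting elements by the maximum of their support gives
\[
F(X)\cong F(0)+\sum_{x\in X}\partial F(\{y\in X:y<x\}),
\]
naturally in $X$. So an embedding of flowers $F\to F'$ is the same thing as an
order embedding $F(0)\to F'(0)$ together with an embedding
$\partial F\to\partial F'$.

\subsection{Measurable dilators}

We use the definitions of \cite[\S4]{Je}, the first of which is due to Kechris.

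\begin{definition}
A dilator $\Phi$ is \emph{measurable} if there are countably complete
ultrafilters $\mu_d$ on $\Phi^d$, one for each finite dilator $d$, such that
the following hold.
\begin{enumerate}
\item \emph{Universality.} Every countable dilator embeds into $\Phi$.
\item \emph{Coherence.} For each embedding $f\colon d\to d'$, the image of
$\mu_{d'}$ under $e\mapsto e\circ f$ is $\mu_d$.
\item \emph{$\omega_1$-completeness.} If $d_k$ ($k<\omega$) are finite
subdilators of a countable dilator $D$ and $X_k\in\mu_{d_k}$, then some
$e\in\Phi^D$ satisfies $e\res d_k\in X_k$ for all $k$.
\end{enumerate}
A \emph{measurable flower} is defined in the same way with flowers in place of
dilators, where the finite flowers are required to have no nullary terms.
\end{definition}

\subsection{The forest of a dilator}

Let $D$ be a dilator. The group $G$ of order automorphisms of $\R$ acts on
$D(\R)$ by order automorphisms. For finite $p\subseteq\R$, let $G_p$ be the
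pointwise stabilizer of $p$, and call the components of $\R\setminus p$ the
\emph{gaps} of $p$. The relation
\[
x\sim_p x'\iff gx\le x'\le g'x\text{ for some }g,g'\in G_p
\]
is an equivalence relation on $D(\R)$. Its classes, the \emph{$p$-blocks}, are
convex and $G_p$-invariant. The $p$-block of $x$ is $\{x\}$ exactly when
$\supp x\subseteq p$.

The next lemma finds the most significant parameter outside $p$. It is a form
of Girard's theorem that dilators are ordered lexicographically.

\begin{lemma}\label{lem:pi}
Let $C$ be a $p$-block with more than one element. There is a unique weakly
increasing map $\pi_C\colon C\to\R$ that commutes with $G_p$ and satisfies
$\pi_C(x)\in\supp x\setminus p$ for all $x\in C$. Its range is a gap of $p$.
\end{lemma}

\begin{proof}
Fix $x\in C$, and let $y\in\R^m$ list $\supp x\setminus p$ in increasing order.
The $G_p$-orbit $P$ of $y$ is open and convex in $\R^m$. Setting $x_{gy}=gx$
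gives a bijection $z\mapsto x_z$ from $P$ onto the orbit of $x$.

Let $v\in\R^m$ be nonzero. For $z\in P$ and small $\varepsilon>0$, the relative
order of the entries of $p$, $z$ and $z+\varepsilon v$ depends only on the
signs of the entries of $v$. Hence so does the truth of
$x_z<x_{z+\varepsilon v}$. Call $v$ \emph{positive} if this inequality holds.
Cutting the segment from $z$ to $z'$ into short pieces, we see that
$x_z<x_{z'}$ if and only if $z'-z$ is positive. In particular, a sum of
positive vectors is positive.

Each unit vector $\mathbf 1_k$ is positive. Otherwise, increasing the $k$th
entry of $y$ infinitely often would give a descending sequence in $D(X)$ for a
well-ordered $X\subseteq\R$. For a small $\varepsilon>0$, choose $i$ so that
$x_{y+\varepsilon\mathbf 1_i}$ is as large as possible. Then
$\mathbf 1_i-\mathbf 1_k$ is positive for all $k\ne i$. Any $v$ with $v_i>0$ is
a sum of vectors each having the signs of some $\mathbf 1_k$ or of some
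$\mathbf 1_i-\mathbf 1_k$, so it is positive. Thus
\begin{equation}\label{eq:lead}
z_i<z'_i\implies x_z<x_{z'}.
\end{equation}

For $x'\in C$, put $\pi_C(x')=\sup\{z_i:x_z\le x'\}$. As $x'$ lies between two
members of the orbit of $x$, \eqref{eq:lead} shows that $\pi_C(x')$ lies in the
gap of $p$ containing $y_i$. The map $\pi_C$ is weakly increasing and commutes
with $G_p$, so its range is the whole gap. Every member of $G_{p\cup\supp x'}$
fixes $x'$ and hence $\pi_C(x')$. Therefore $\pi_C(x')\in\supp x'\setminus p$.

Finally, any map with the stated properties has the form $x_z\mapsto z_k$ on
the orbit of $x$. We cannot have $k\ne i$, since moving in the direction
$\mathbf 1_i-\mathbf 1_k$ raises $x_z$ and lowers $z_k$. So its value at $x$ is
$y_i$. Since $x$ was arbitrary, this proves uniqueness.
\end{proof}

We now define \emph{cells}, each of which is a $p$-block for a specified
\emph{parameter set} $p$. The cells of level $0$ are the $\varnothing$-blocks.
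Let $C$ be a cell with parameter set $p$ and more than one element. For
$r\in\ran\pi_C$, the fibre $\pi_C^{-1}(r)$ is convex and
$G_{p\cup\{r\}}$-invariant, so it is a union of $(p\cup\{r\})$-blocks. These
blocks, with parameter set $p\cup\{r\}$, are the \emph{children} of $C$. The
children partition $C$. Hence the cells containing a given $x$ form a chain,
which collects the elements of $\supp x$ one at a time and ends with $\{x\}$.

By uniqueness in Lemma~\ref{lem:pi}, the group $G$ preserves this structure. A
\emph{node} is a $G$-orbit of cells, and the nodes form a forest $T_D$. A node
$s$ of level $|s|=n$ has exactly one member $s\at p$ with parameter set $p$,
for each $p\in[\R]^n$. The leaves of $T_D$ are identified with the terms of
$D$, and every node lies on the branch to a leaf. So $T_D$ is finite or
countable when $D$ is.

If $t$ is not a leaf, let $i(t)\le|t|$ be the position of the gap
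$\ran\pi_{t\at p}$ among the gaps of $p$. The children of $t\at p$ are then the
cells $s\at{p\cup\{r\}}$, where $s$ is a child of $t$ and $r$ is in this gap.
On such a cell $\pi_{t\at p}$ has constant value $r$. We order $T_D$ linearly
by
\[
s\prec s'\iff |s|<|s'|,\text{ or }|s|=|s'|\text{ and }
s\at p\text{ lies below }s'\at p.
\]
Neither $i(t)$ nor $\prec$ depends on the choice of $p$.

\begin{lemma}\label{lem:sub}
If $d$ is a subdilator of $D$, then $T_d$ is canonically identified with the
set of nodes of $T_D$ on branches to terms of $d$. The identification preserves
levels, parents, $i(\cdot)$ and $\prec$.
\end{lemma}

\begin{proof}
The relation $\sim_p$ of $d$ is the restriction of that of $D$. By uniqueness
in Lemma~\ref{lem:pi}, the same holds for the maps $\pi_C$. So the cells of $d$
are the nonempty sets $C\cap d(\R)$, where $C$ is a cell of $D$.
\end{proof}

\section{The Martin flower}

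In this section we define $\Omega$, give a criterion for a map to be an
embedding into $\partial\Omega$, and assign ranks to nodes.

\subsection{The definition of the flower}

Put $\Omega(n)=\kappa_n$, and put $\Omega(\delta_i)=j_i\res\kappa_n$ for
$\delta_i\colon n\to n+1$. By \eqref{eq:fin}, these maps satisfy the defining
relations of $\Nat$, so they determine a functor. This is the Martin flower
$\Omega^1_{\mathsf M}$ of \cite[\S5]{Je}, as the two agree on the generators
$\delta_i$.

\begin{proposition}\label{prop:flower}
$\Omega$ is a flower.
\end{proposition}

\begin{proof}
We first claim that, for $\xi<\kappa_n$ and $b\subseteq n$,
\[
\xi\in\ran\Omega(\en_b)\iff\xi\in\ran j_i\text{ for all }i\in n\setminus b.
\]
It follows that $\xi$ has support $\{i<n:\xi\notin\ran j_i\}$. The forward
implication holds because $\en_b$ factors through $\delta_i$ when $i\notin b$.
For the converse we use induction on $n$, and we may assume $b\ne n$. Let
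$i=\min(n\setminus b)$ and write $\xi=j_i(\eta)$, so that $\eta<\kappa_{n-1}$.
If $k\ge i$ and $k+1\in n\setminus b$, then
$j_i(\eta)\in\ran j_{k+1}=\ran(j_i\cdot j_k)$, so $\eta\in\ran j_k$. The
induction hypothesis applies to $\eta$ and $\delta_i^{-1}[b]$, and the claim
follows.

Next let $\alpha$ be an ordinal. For $a=\{a_0<\dots<a_{n-1}\}\subseteq\alpha$,
let $\sigma_a\colon V_\lambda\to M_\alpha$ be the iteration map with the steps
in $a$ left out:
\[
\sigma_a=j_{a_{n-1}+1,\alpha}\circ\dots\circ j_{a_0+1,a_1}\circ j_{0,a_0}.
\]
Given $i<n$, write $\sigma_a=\rho\circ\tau$, where
$\tau\colon V_\lambda\to M_{a_i}$ consists of the $i+1$ rightmost factors.
Applying \eqref{eq:inf} to these factors in turn gives
$\tau\circ j_i=j_{a_i}\circ\tau$. Hence
\[
\sigma_{a\setminus\{a_i\}}=\rho\circ j_{a_i}\circ\tau=\sigma_a\circ j_i.
\]
So $\xi\at a\mapsto\sigma_a(\xi)$ is a well-defined order embedding of the
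direct limit $\Omega(\alpha)$ into the ordinals of $M_\alpha$. By iterability,
$\Omega$ is a dilator. Finally, $\Omega(\delta_n)$ is the inclusion of
$\kappa_n$ into $\kappa_{n+1}$, so $\Omega$ is a flower.
\end{proof}

From now on we write $\Phi=\partial\Omega$. Thus
$\Phi(n)=[\kappa_n,\kappa_{n+1})$, and $\Phi(\delta_i)$ is the restriction of
$j_i$.

\subsection{Embeddings into the derivative}

\begin{definition}\label{def:adm}
Let $D$ be a dilator and let $S$ be a $\prec$-initial segment of $T_D$. A map
$c\colon S\to\lambda$ is \emph{admissible} if, for all $s\in S$:
\begin{enumerate}
\item[(A1)] $\kappa_0<c(s)<\kappa_1$ if $s$ is a root;
\item[(A2)] $\sup j_i[c(t)]<c(s)<j_i(c(t))$ if $s$ is a child of $t$ and
$i=i(t)$;
\item[(A3)] $c(s')<c(s)$ if $s'\prec s$ is a sibling of $s$.
\end{enumerate}
Any two roots count as siblings.
\end{definition}

Since $i(t)\le|t|$, induction on the level using \eqref{eq:fin} gives
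\begin{equation}\label{eq:level}
\kappa_{|s|}<c(s)<\kappa_{|s|+1}.
\end{equation}

\begin{lemma}\label{lem:emb}
If $c\colon T_D\to\lambda$ is admissible, then its restriction to the terms of
$D$ is an embedding $D\to\Phi$.
\end{lemma}

\begin{proof}
With a cell $C=s\at p$ we associate the interval
\[
J(C)=\{z\in\Phi(\R):\xi\at p<z\text{ for all }\xi\in[\kappa_{|s|},c(s)),
\text{ and }z\le c(s)\at p\}.
\]
Its largest element is $c(s)\at p$. We prove two claims.
\begin{enumerate}
\item If $C'$ is a child of $C$, then $J(C')\subseteq J(C)$.
\item If $C'$ and $C''$ are sibling cells and $C'$ lies below $C''$, then
$J(C')$ lies below $J(C'')$.
\end{enumerate}
These suffice. If $t\at a<t'\at{a'}$ in $D(\R)$, the chains of cells containing
these two elements split at siblings $C'$ below $C''$. By (1) we have
$c(t)\at a\in J(C')$ and $c(t')\at{a'}\in J(C'')$, and (2) gives
$c(t)\at a<c(t')\at{a'}$.

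For (1), let $C=t\at p$, $C'=s\at q$ and $i=i(t)$. By \eqref{eq:face},
$\xi\at p=j_i(\xi)\at q$ for all $\xi\in\Phi(|t|)$. By (A2),
$j_i(\xi)<c(s)<j_i(c(t))$ for all $\xi<c(t)$. This gives the inclusion.

For (2), if $C'$ and $C''$ have the same parameter set, use (A3). Otherwise
they have a parent $t\at p$, and since $\pi_{t\at p}$ is weakly increasing,
\[
C'=s'\at{p\cup\{r'\}},\qquad C''=s''\at{p\cup\{r''\}},
\]
where $r'<r''$ are in the $i$th gap of $p$ and $i=i(t)$. Let
$\zeta=\sup j_i[c(t)]$, so that $\kappa_{|s''|}\le\zeta<c(s'')$. Applying $j_i$
to the inclusion $j_i[c(t)]\subseteq\zeta+1$, we get
\[
j_{i+1}(\xi)\le j_i(\zeta)\qquad\text{for all }\xi<j_i(c(t)).
\]
By (A2) this applies to $\xi=c(s')$. With $q=p\cup\{r',r''\}$, \eqref{eq:face}
now gives
\[
c(s')\at{p\cup\{r'\}}=j_{i+1}(c(s'))\at q\le j_i(\zeta)\at q
=\zeta\at{p\cup\{r''\}}.
\]
The left side is the maximum of $J(C')$, and the right side lies below
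$J(C'')$.
\end{proof}

\subsection{Ranks}

\begin{lemma}\label{lem:rank}
Let $D$ be a countable dilator. Then $\prec$ well-orders $T_D$, and there is a
map $\beta\colon T_D\to[\omega,\lambda)$ such that $\beta(s)<\kappa_1$ for
every root $s$, and $\beta(s)<j_{i(t)}(\beta(t))$ whenever $s$ is a child of
$t$.
\end{lemma}

\begin{proof}
We may assume $D\in V_{\kappa_0}$, so that every $j_i$ fixes $D$ and its nodes.
Whether $x\in s\at p$ depends only on $s$, the term of $x$, and the relative
order of $\supp x$ and $p$. So $s\at p$ makes sense as a subset of $D(X)$ for
any linear order $X\supseteq p$, and so does the map $\pi_{s\at p}$.

Let $K_n=\{\kappa_0,\dots,\kappa_{n-1}\}$. All gaps of $K_n$ in $\kappa_n$ are
infinite, so every finite configuration of reals over $n$ parameters has a copy
in $\kappa_n$ over $K_n$. In particular, the sets $s\at{K_n}$ for $|s|=n$ are
nonempty subsets of the well-order $D(\kappa_n)$, arranged according to
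$\prec$. Hence $\prec$ is a well-order. For $|s|=n$, put
\[
\beta(s)=\omega+\otp\{x\in D(\kappa_n):x\le y\text{ for some }y\in s\at{K_n}\}.
\]
As $D(\kappa_n)$ has cardinality at most $\kappa_n$, we have
$\beta(s)<\kappa_{n+1}$.

Let $s$ be a child of $t$, with $|t|=n$ and $i=i(t)$. Then
$j_i(K_n)=K_{n+1}\setminus\{\kappa_i\}$. By elementarity,
\[
j_i(\beta(t))=\omega+\otp\{x\in D(\kappa_{n+1}):x\le y\text{ for some }y\in C\},
\]
where $C=t\at{K_{n+1}\setminus\{\kappa_i\}}\subseteq D(\kappa_{n+1})$. The cell
$C$ includes $s\at{K_{n+1}}$, on which $\pi_C$ has value $\kappa_i$. It also
has an element at which $\pi_C$ exceeds $\kappa_i$, and such an element lies
above all of $s\at{K_{n+1}}$. So $\beta(s)<j_i(\beta(t))$.
\end{proof}

\section{The measurability of the Martin flower}

In this section we define the measures and prove Theorem~\ref{thm:main}.

\subsection{Construction of the measures}

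We shall assign measure sequences $u_s$ to nodes $s$ in $\prec$-increasing
order, so that parents are treated before their children. The \emph{source} of
$s$ is the measure sequence
\[
u^*_s=\begin{cases}
w&\text{if $s$ is a root,}\\
j_{i(t)}(u_t)&\text{if $s$ is a child of $t$.}
\end{cases}
\]

\begin{definition}
Let $d$ be a finite dilator with nodes $s_1\prec\dots\prec s_m$. Put
$h_d(s)=N-|s|$, where $N$ is the largest level in $T_d$. For a set $X$ of
functions from the terms of $d$ to $\lambda$, let $X\in\mu_d$ if and only if
\begin{equation}\label{eq:mu}
\forall^*u_{s_1}\cdots\forall^*u_{s_m}\quad
\langle\kappa(u_t):t\text{ is a term of }d\rangle\in X,
\end{equation}
where $\forall^*u_s$ means `for $u^*_s(h_d(s))$-almost all $u_s$'.
\end{definition}

This makes sense: if $s$ is a child of $t$, then $u_t$ has finite length
$h_d(s)+1$, and so does $u^*_s$. An iterated product of ultrafilters is an
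ultrafilter, so $\mu_d$ is one.

Moreover, $\mu_d$ is $\kappa_1$-complete. Indeed, by (M2) and \eqref{eq:fin} we
may successively restrict each quantifier to those $u_s$ with
$\kappa(u_s)>\kappa_{|s|}$. Then $\kappa(u^*_s)\ge\kappa_1$ for every $s$, so
all the measures involved are $\kappa_1$-complete. Note also that the
definition of $\mu_d$ is invariant under isomorphisms of $d$.

\subsection{The $\omega_1$-completeness of the measures}

In the next proposition, the sets $X_k$ are not assumed to consist of
embeddings.

\begin{proposition}\label{prop:complete}
Let $D$ be a countable dilator, let $(d_k)$ be a countable, possibly empty,
family of finite subdilators of $D$, and let $X_k\in\mu_{d_k}$. Then there is
an embedding $e\colon D\to\Phi$ with $e\res d_k\in X_k$ for all $k$.
\end{proposition}

\begin{proof}
Take $\beta$ from Lemma~\ref{lem:rank}, and regard each $T_{d_k}$ as a subset
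of $T_D$ by Lemma~\ref{lem:sub}. A \emph{partial solution} is a family
$\langle u_s:s\in S\rangle$, indexed by a $\prec$-initial segment $S$ of $T_D$,
with the following properties.
\begin{enumerate}
\item[(a)] Each $u_s$ is a measure sequence of length $\beta(s)$, and
$s\mapsto\kappa(u_s)$ is admissible.
\item[(b)] For each $k$, statement \eqref{eq:mu} for $d_k$ and $X_k$ remains
true if, for every $s\in S\cap T_{d_k}$, we delete the quantifier for $s$ and
give its variable the value $u_s\res h_{d_k}(s)$.
\end{enumerate}
The deleted quantifiers form an initial block, because $T_{d_k}$ and $T_D$ are
ordered in the same way. The empty family is a partial solution.

We show that a partial solution with $S\ne T_D$ extends to the least node
$s\notin S$. If $s$ is not a root, let $t$ be its parent and let $i=i(t)$. The
source $u^*_s$ has length $\kappa_1$ or $j_i(\beta(t))$, which in either case
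exceeds $\beta(s)$. So we have the measure
\[
U=u^*_s(\beta(s)),
\]
and we claim that $U$-almost every $v$ can serve as $u_s$.

Consider (a), and put $\theta=\kappa(u^*_s)$. The upper bound required by (A1)
or (A2) is $\kappa(v)<\theta$, which holds by (M1). The required lower bounds
are the values at the countably many earlier siblings of $s$, together with
$\kappa_0$ or $\sup j_i[\kappa(u_t)]$. All of these are below $\theta$. For the
last one, this is because $\theta=j_i(\kappa(u_t))$ is regular and
$\kappa(u_t)<\kappa_{|t|+1}<\theta$ by \eqref{eq:level}. By (M2) and countable
completeness, $U$-almost every $v$ preserves (a).

Consider (b) for a fixed $k$. If $s\notin T_{d_k}$, nothing changes. Otherwise
the quantifier for $s$ is the outermost remaining one. With $h=h_{d_k}(s)$, it
refers to the measure $w(h)$ or $j_i(u_t\res(h+1))(h)$, and in either case this
is $u^*_s(h)$. Since $h<\omega\le\beta(s)$, (M3) says that $u^*_s(h)$ is the
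image of $U$ under $v\mapsto v\res h$. So $U$-almost every $v$ preserves (b)
for $k$. Intersecting over $k$ proves the claim.

The union of a chain of partial solutions is a partial solution, since each
$T_{d_k}$ is finite. It follows, by induction on the order type of an initial
segment $S'$, that every partial solution on a shorter segment extends to $S'$.
At a limit stage we apply $\mathsf{DC}$ along a cofinal $\omega$-sequence,
which exists because $T_D$ is countable.

So there is a partial solution on all of $T_D$. Put $e(t)=\kappa(u_t)$ for each
term $t$. By (a) and Lemma~\ref{lem:emb}, $e$ is an embedding. In (b) no
quantifiers remain, so (b) says that $e\res d_k\in X_k$.
\end{proof}

\subsection{Universality and coherence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:flower}, $\Omega$ is a flower and $\Phi$ is a dilator.
Proposition~\ref{prop:complete} with $D=d$ shows that every member of $\mu_d$
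meets $\Phi^d$. Hence $\Phi^d\in\mu_d$, and we may regard $\mu_d$ as a
$\kappa_1$-complete ultrafilter on $\Phi^d$. The same proposition gives
$\omega_1$-completeness and, for the empty family, universality.

For coherence, isomorphism invariance lets us assume that $f\colon d\to d'$ is
an inclusion. If $\mu_d$ were not the image of $\mu_{d'}$, there would be
$X\in\mu_d$ such that
\[
Y=\{e\in\Phi^{d'}:e\res d\notin X\}\in\mu_{d'}.
\]
Proposition~\ref{prop:complete} with $D=d'$ would then give $e\in Y$ with
$e\res d\in X$, which is absurd. So $\Phi=\partial\Omega$ is a measurable
dilator.

Finally, an embedding of a flower $F$ into $\Omega$ is a pair of embeddings
$F(0)\to\kappa_0$ and $\partial F\to\Phi$. If $F$ is countable, then $F(0)$ is
a countable well-order, so an embedding of the first kind always exists. For a
finite flower $d$ with no nullary terms, $\Omega^d$ is identified with
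$\Phi^{\partial d}$, and we give it the measure $\mu_{\partial d}$. These
identifications respect composition with embeddings of flowers. So
universality, coherence and $\omega_1$-completeness pass from $\Phi$ to
$\Omega$, and $\Omega$ is a measurable flower.
\end{proof}

\section{Final remarks}

Iterability was used only in Proposition~\ref{prop:flower}, to see that
$\Omega$ preserves well-orders. The construction of the measures and the proof
of Proposition~\ref{prop:complete} work for any nontrivial elementary
$j\colon V_\lambda\to V_\lambda$ as in Subsection~\ref{sub:I3}. Dependent
choice was used only at the limit stages of the final recursion. Under the full
axiom of choice, the same recursion handles any dilator $D\in V_{\kappa_0}$ and
any family of fewer than $\kappa_0$ sets $X_k$.

Jeon \cite[\S7]{Je} conjectures that a Woodin cardinal with a measurable
cardinal above it already yields a measurable dilator. Our argument does not
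settle this, since it needs $j_i(u)$ to be a measure sequence in $V$ whenever
$u$ is one.

\begin{thebibliography}{99}

\bibitem{AD} A. Andretta and V. Dimonte, \emph{The iterability hierarchy above
I3}, Arch. Math. Logic 58 (2019); arXiv:1712.03877.

\bibitem{Fr} A. Freund, \emph{Dilators and the reverse mathematics zoo},
arXiv:2404.06872.

\bibitem{GS} D. Gale and F. M. Stewart, \emph{Infinite games with perfect
information}, Contributions to the Theory of Games II, Ann. of Math. Studies
28, Princeton, 1953, 245--266.

\bibitem{Gi} J.-Y. Girard, \emph{$\Pi^1_2$-logic, Part 1: Dilators}, Ann. Math.
Logic 21 (1981), 75--219.

\bibitem{Je} H. Jeon, \emph{Martin's measurable dilator}, arXiv:2503.12713.

\bibitem{Ke} A. S. Kechris, \emph{Dilators and ptykes in descriptive set
theory}, unpublished notes.

\bibitem{Le} A. Lewis, \emph{Large cardinals and large dilators}, J. Symbolic
Logic 63 (1998); doi:10.2307/2586663.

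\bibitem{Ma70} D. A. Martin, \emph{Measurable cardinals and analytic games},
Fund. Math. 66 (1970), 287--291.

\bibitem{Ma80} D. A. Martin, \emph{Infinite games}, Proceedings of the
International Congress of Mathematicians (Helsinki, 1978), Acad. Sci. Fennica,
1980, 269--273.

\bibitem{MS} D. A. Martin and J. R. Steel, \emph{A proof of projective
determinacy}, J. Amer. Math. Soc. 2 (1989), 71--125.

\bibitem{Ra} L. B. Radin, \emph{Adding closed cofinal sequences to large
cardinals}, Ann. Math. Logic 22 (1982), 243--261.

\end{thebibliography}

\end{document}
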